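\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fR}{\mathfrak R}
\newcommand{\im}{\operatorname{Im}}

\title{Exceptional periods of the kicked horocycle flow\\ and thinness at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper concerns the following problem. Put
$H(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}$. Given any sequence of ``kicks''
$\Phi_*=\{\Phi_n\}\subset SL(2,\R)$, form the products
$P_n(t)=\Phi_nH(t)\cdots\Phi_1H(t)$ and the set of exceptional periods
\[
\fB(\Phi_*)=\Big\{t\in\R_+:\ \sup_n\|P_n(t)\|<\infty\Big\}.
\]
{\it How large can this set be?} Nazarov and Shulman \cite{NS} proved that its
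Lebesgue measure $|\fB(\Phi_*)|$ is always finite, although it may meet every
half-line in positive measure. We determine exactly how much of its measure
can lie near infinity. We also treat the larger set
\[
\fR(\Phi_*)=\Big\{t\in\R_+:\ \liminf_{N\to\infty}
\frac{\#\{n\le N:\|P_n(t)\|\le M\}}{N}>0\ \text{ for some }M\Big\}.
\]
Recall that $E\subset\C$ is {\it thin at infinity} if
$\{1/z:z\in E,\ z\neq0\}$ is thin at $0$ in the sense of logarithmic
potential theory.

\begin{theorem}\label{main}
For every sequence $\Phi_*$, the set $\fR(\Phi_*)$, and with it
$\fB(\Phi_*)$, is thin at infinity. In particular, the numbers
$\varepsilon_n=|\fR(\Phi_*)\cap[n,n+1]|$ satisfy
\begin{equation}\label{series}
\sum_{n\ge2}\frac{\log n}{\log(2/\varepsilon_n)}<\infty ,
\end{equation}
where the terms with $\varepsilon_n=0$ are omitted.
\end{theorem}

Both conclusions have converses. Theorem \ref{thin} (Section \ref{sthin})
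places any given set that is thin at infinity inside some $\fR(\Phi_*)$.
Theorem \ref{int} (Section \ref{sint}) shows that, under (\ref{series}), some
$\fB(\Phi_*)$ contains the intervals $[n,n+\varepsilon_n]$ for all large $n$.
Together they give the following answers.

\begin{cor}\label{answer}
{\rm(a)} A set $E\subset\R_+$ is contained in $\fR(\Phi_*)$ for some $\Phi_*$
if and only if it is thin at infinity.

{\rm(b)} Let $0\le\varepsilon_n\le1$. There is a sequence $\Phi_*$ with
$|\fB(\Phi_*)\cap[n,n+1]|\ge\varepsilon_n$ for all large $n$ if and only if
{\rm(\ref{series})} holds.

{\rm(c)} For every $\Phi_*$ and $A>0$, one has
$|\fB(\Phi_*)\cap[T,\infty)|=O(T^{-A})$. On the other hand, if a positive
function $\psi$ decays faster than every power, then for some $\Phi_*$ this
measure is at least $\psi(T)$ for arbitrarily large $T$.
\end{cor}

To obtain (c), note that the terms of (\ref{series}) tend to zero; for the
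second half, take $\varepsilon_n=\psi(n)$ along a sparse sequence and
$\varepsilon_n=0$ elsewhere. As an example of (b), the lengths
$\varepsilon_n=\exp(-n\log^\alpha n)$ are attainable exactly when $\alpha>2$.

We do not know whether (a) remains true with $\fB$ in place of $\fR$. For
$\fB$ we prove the necessity of thinness and the exact criterion (b).

\paragraph{Motivation: mixing of the kicked horocycle flow.}
Let $\Gamma\subset PSL(2,\R)$ be a lattice. The matrices $P_n(t)$ act on
$PSL(2,\R)/\Gamma$ and describe the horocycle flow kicked with period $t$. By
the Howe--Moore theorem and its converse \cite[Section 1.5]{PR}, a sequence of
group elements is mixing if and only if it tends to infinity. Thus
$t\notin\fB(\Phi_*)$ means that {\it some} subsequence of $\{P_n(t)\}$ is
mixing. This property is called quasi-mixing. Polterovich and Rudnick
\cite{PR} asked whether it is stable under kicks, and \cite{NS} answered
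their question.

By a diagonal argument, $t\notin\fR(\Phi_*)$ if and only if
$\|P_n(t)\|\to\infty$ along a set of indices of upper density one. So we get a
stronger property outside a smaller set of periods.

\begin{cor}
For arbitrary kicks and for all periods outside a set that is thin at
infinity, the kicked horocycle flow is mixing along a set of times of upper
density one. Conversely, given a set of periods that is thin at infinity,
there are kicks for which this property fails on all of it.
\end{cor}

For the kicks $\Phi_k=\begin{pmatrix}1&0\\c_k&1\end{pmatrix}$ and $t>0$, the
trajectories $P_k(t)x$ are the vectors $(q_k,(q_{k+1}-q_k)/t)$, where
\begin{equation}\label{diff}
q_{k+1}+q_{k-1}=(2+tc_k)q_k .
\end{equation}
The kicks in Theorem \ref{int} have this form. Hence parts (b) and (c) of
Corollary \ref{answer} also hold, in both directions, for the set of $t>0$ at
which all solutions of (\ref{diff}) are bounded.

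\paragraph{Earlier work.}
The plan of combining growth at non-real periods with potential theory comes
from \cite{NS}. So do the form $Q$ used below and the idea of placing kicks
on dyadic progressions. M\"uller and Yavrian \cite{MY} showed that
subexponential growth of polynomials propagates from a closed set to the
whole plane exactly when the set is not thin at infinity. Used in place of
\cite[Lemma 5]{NS}, their theorem would give thinness for closed subsets of
$\fB(\Phi_*)$. The set $\fR(\Phi_*)$ needs further arguments, since the kicks
may be unbounded and nothing is assumed about $P_n(t)$ at most times. Related
upper bounds for the measure of the absolutely continuous spectrum of bounded
Jacobi matrices are due to Deift and Simon \cite{DS}, Poltoratski and Remling
\cite{PoR}, and Shamis and Sodin \cite{SS}.

\section{Outline of the proof of Theorem \ref{main}}

Let $P_0=I$, allow complex periods, and let $v_j(z)$ be the second row of
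$P_j(z)$, written as a column. In place of the norms of the products we study
\[
K_n(z)=\sum_{j=0}^{n-1}\|v_j(z)\|^2,\qquad u_n(z)=\frac{\log K_n(z)}{2n}.
\]
The advantage is that $K_n$ increases with $n$. Since $v_0=(0,1)^T$ and
$\deg v_j\le j$, each $u_n$ is continuous, subharmonic and nonnegative, and
$u_n(z)-\log|z|$ is bounded above near infinity.

\medskip\noindent{\bf Step 1.} We show that $u_n\to0$ in measure on
$\fR(\Phi_*)$, for every measure of finite logarithmic energy (Lemma
\ref{small}). The reason is that the set where $P_n$ is bounded while $K_n$ is
exponentially large lies in $O(n)$ exponentially short intervals.

\medskip\noindent{\bf Step 2.} If the products at two real periods are
simultaneously bounded at a positive proportion of times, then
$\limsup u_n>0$ at some non-real point (Lemma \ref{large}).

\medskip\noindent{\bf Step 3.} A limit of the $u_n$ is then a nonconstant
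subharmonic function of logarithmic growth that vanishes on $\fR(\Phi_*)$
outside a polar set. This gives thinness (Lemma \ref{pot}), and thinness gives
(\ref{series}) (Lemma \ref{wiener}).

\section{Preliminaries}

We use the following classical facts \cite[Chapter 7]{AG}. Polar sets are thin
everywhere, and a finite union of sets thin at a point is thin there. A set
$F$ with limit point $0$ is thin at $0$ if and only if there is a function
$v$, superharmonic near $0$, with Riesz measure $\sigma=-\Delta v/2\pi$, such
that
\begin{equation}\label{crit}
\liminf_{\zeta\to0,\ \zeta\in F}\frac{v(\zeta)}{\log(1/|\zeta|)}>\sigma(\{0\}).
\end{equation}
The first lemma is a standard restatement of this criterion at infinity.

\begin{lemma}\label{pot}
{\rm(a)} If $u$ is a nonconstant subharmonic function on $\C$ with
$u(z)\le\log(1+|z|)+A$, then $\{u\le0\}$ is thin at infinity.

{\rm(b)} If $E$ is thin at infinity, then there is a measure $\mu$ on
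$\{w\in\C:|w|\ge1\}$, of total mass $m\le1/4$, such that the function
\[
u_\mu(z)=(1-m)\log|z|+\int\log\Big|1-\frac zw\Big|\,d\mu(w)
\]
is bounded above on $E$.
\end{lemma}

\begin{proof}
Both statements are trivial for bounded sets.

(a) The function $v(\zeta)=\log(1/|\zeta|)-u(1/\zeta)$ is bounded below near
$0$, so it extends superharmonically to $0$. If $\sigma(\{0\})\ge1$, then $u$
is bounded above, and hence constant. So $\sigma(\{0\})<1$, while the left
side of (\ref{crit}) is at least $1$ for $F=\{\zeta:u(1/\zeta)\le0\}$.

(b) Take $v$ as in (\ref{crit}) for $F=1/E$. After subtracting
$\sigma(\{0\})\log(1/|\zeta|)$ and multiplying by a constant, we may assume
that $\sigma(\{0\})=0$ and that the lower limit exceeds $1$. Restrict $\sigma$
to a disc about $0$ of radius at most $1$ and mass at most $1/4$, and let
$\mu$ be the image of this restriction under $\zeta\mapsto1/\zeta$. By the
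Riesz decomposition, $u_\mu(z)=\log|z|-v(1/z)+O(1)$ as $z\to\infty$.
\end{proof}

\begin{lemma}\label{wiener}
If a measurable set $E\subset\R$ is thin at infinity, then the numbers
$\varepsilon_n=|E\cap[n,n+1]|$ satisfy {\rm(\ref{series})}.
\end{lemma}

\begin{proof}
Let $u_\mu\le A$ on $E$, let $D_n=\{|w-n|<2\}$, and let $t\in E\cap[n,n+1]$.
Then $|1-t/w|\ge1/(n+2)$ for $w\notin D_n$, and $|1-t/w|\ge|w-t|/(n+2)$ for
$w\in D_n$. Therefore, for large $n$,
\[
\int_{D_n}\log\frac1{|w-t|}\,d\mu(w)\ge\frac34\log n-\frac14\log(n+2)-A
\ge\frac13\log n .
\]
The mean of $\log(1/|w-t|)$ over a set of real $t$ of measure
$\varepsilon\in(0,1]$ is at most $1+\log(2/\varepsilon)\le3\log(2/\varepsilon)$.
Averaging over $t$, we see that the $n$-th term of (\ref{series}) is at most
$9\mu(D_n)$. Finally, $\sum\mu(D_n)\le4m$.
\end{proof}

We turn to the products. For $M\in\mathbb N$, let $\fR_M$ be the set of
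$t\in\R_+$ such that $\#\{1\le n\le N:\|P_n(t)\|\le M\}\ge N/M$ for all
$N\ge M$. These sets are closed in $\R_+$, and they increase to
$\fR(\Phi_*)$. Put $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. If
$\det A=1$, then $\|A^{-1}\|=\|A\|$ and $A^{-1}J=JA^T$. Also,
\begin{equation}\label{conj}
P_j(t)^{-1}H(z)P_j(t)=I+zJv_j(t)v_j(t)^T .
\end{equation}

The Cauchy--Schwarz step in the next proof is the usual way to see that sets
of finite logarithmic measure are polar, a theorem of Erd\H os and Gillis
\cite{EG}.

\begin{lemma}\label{small}
Let $\nu$ be a probability measure of finite logarithmic energy with compact
support in $\fR_M$. Then $u_N\to0$ in $\nu$-measure.
\end{lemma}

\begin{proof}
The product rule and (\ref{conj}) give $P_n^{-1}P_n'=J\sum_{j<n}v_jv_j^T$.
Hence
\[
K_n(t)\le2\|P_n(t)\|\,\|P_n'(t)\|,\qquad t\in\R .
\]
Fix $\delta>0$ and set
$X_n=\{t\in\R:\|P_n(t)\|\le M,\ K_n(t)\ge e^{\delta n}\}$. At each point of
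$X_n$, one of the four entries $p$ of $P_n$ satisfies
\[
|p|\le M,\qquad |p'|\ge e^{\delta n}/(4M).
\]
Since $\deg p\le n$, these two inequalities define a set $Y$ that is a union
of at most $4n$ disjoint intervals $Y_k$. On each of them $p$ is monotone, so
$|Y_k|\le\ell_n=8M^2e^{-\delta n}$. For large $n$,
\[
\nu(Y)^2\le4n\sum_k\nu(Y_k)^2\le\frac{4n}{\log(1/\ell_n)}
\iint_{|x-y|\le\ell_n}\log\frac1{|x-y|}\,d\nu(x)\,d\nu(y).
\]
The factor in front stays bounded, and the integral tends to zero because the
energy is finite. Thus $\nu(X_n)\to0$.

Suppose now that $t\in\fR_M$ and $u_N(t)\ge M\delta$. At least $N$ indices
$n\in(N,2MN]$ have $\|P_n(t)\|\le M$. For each of them
$K_n(t)\ge K_N(t)\ge e^{\delta n}$, that is, $t\in X_n$. Therefore
\[
\nu\{u_N\ge M\delta\}\le\frac1N\sum_{N<n\le2MN}\nu(X_n)\longrightarrow0 .
\qedhere
\]
\end{proof}

\begin{lemma}\label{large}
Let $t_1\ne t_2$ be real. If the set
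$G=\{n:\|P_n(t_1)\|\le M,\ \|P_n(t_2)\|\le M\}$ has positive upper density,
then $\limsup_N u_N(t_1+i)>0$.
\end{lemma}

\begin{proof}
Write $s=t_2-t_1$, $v_j=v_j(t_1)$ and $T_j(z)=P_j(t_1)^{-1}P_j(t_1+z)$. By
(\ref{conj}),
\[
T_{j+1}(z)=(I+zJv_jv_j^T)\,T_j(z).
\]
The form $Q(x)=\im(x^{(1)}\overline{x^{(2)}})$ on $\C^2$ is invariant under
$SL(2,\R)$, and $Q(H(z)x)=Q(x)+|x^{(2)}|^2\im z$. Let $x_j=T_j(i)(i,1)^T$.
The second coordinate of $P_j(t_1)x_j=P_j(t_1+i)(i,1)^T$ is $v_j^Tx_j$. It
follows that
\begin{equation}\label{Q}
Q(x_{j+1})=Q(x_j)+|v_j^Tx_j|^2,\qquad 1\le Q(x_N)\le1+2K_N(t_1+i).
\end{equation}
Put $c=\min\{1/4,\,1/(16|s|)\}$ and fix an integer $L>4M^6/|s|$. We claim that
\[
Q(x_{n'})>(1+c)Q(x_n)
\]
whenever $n,n'\in G$ and $[n,n')$ contains $L$ elements of $G$. The claim
gives $Q(x_N)\ge(1+c)^{\#(G\cap[1,N])/L-1}$, and the lemma then follows from
(\ref{Q}).

Suppose that the claim fails. Below, $j$ runs over $[n,n')$. Write
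$x_n=Q(x_n)^{1/2}A(i,1)^T$ with a real matrix $A$; then $\det A=1$. Put
$\xi_j=Q(x_n)^{-1/2}A^{-1}x_j$ and $w_j=A^Tv_j$. We have
\[
\xi_n=(i,1)^T,\qquad \xi_{j+1}=\xi_j+i(w_j^T\xi_j)Jw_j,\qquad
\sum_j|w_j^T\xi_j|^2\le c .
\]
If $\|\xi_j-\xi_n\|\le1/2$, then $|w_j^T\xi_j|\ge\|w_j\|/2$, and so
$\|\xi_{j+1}-\xi_j\|\le2|w_j^T\xi_j|^2$. Since $2c\le1/2$, induction shows
that this applies to every $j$. Hence $\sum\|w_j\|^2\le4c$, and the matrix
$S=\sum v_jv_j^T$ satisfies $\det S=\det(A^TSA)\le4c^2$.

For $j\in G$ we have $\|v_j\|\ge1/M$, because $\det P_j=1$. So the larger
eigenvalue $h$ of $S$ is at least $L/(2M^2)$. Choose a rotation $R$ such that
$B=R\operatorname{diag}(d,1/d)$, with $d^2=2c/h$, satisfies
$B^TSB=\operatorname{diag}(2c,h')$. Here $h'\le2c$.

Consider $T=T_{n'}(s)T_n(s)^{-1}$, whose norm is at most $M^4$. The matrix
$B^{-1}TB$ is the product of the factors $I+sJ(B^Tv_j)(B^Tv_j)^T$, and
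$\sum\|B^Tv_j\|^2\le4c$. Therefore
\[
\|B^{-1}TB-I-sJB^TSB\|\le e^{4c|s|}-1-4c|s|\le16c^2s^2\le c|s| .
\]
Thus the lower left entry of $B^{-1}TB$ has modulus at least $c|s|$. But this
entry is $d^2$ times an entry of $R^{-1}TR$. So $c|s|\le2cM^4/h\le4cM^6/L$,
contrary to the choice of $L$.
\end{proof}

\section{The proof of Theorem \ref{main}}

We need the compactness and upper envelope theorems \cite[Chapter 3]{H}. A
sequence of nonnegative subharmonic functions that is locally uniformly
bounded has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic
function $u$. Along any subsequence converging in this way, the pointwise upper
limit is at most $u$ everywhere, and it equals $u$ outside a polar set.

\begin{proof}
If $\fR(\Phi_*)$ is polar, it is thin at infinity. Otherwise some $\fR_M$ is
nonpolar, and it carries a measure $\nu$ as in Lemma \ref{small}.

For large $N$, the compact set $F_N=\{t\in\operatorname{supp}\nu:u_N(t)\le1\}$
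has $\nu(F_N)\ge1/2$. Hence the capacities of the $F_N$ are bounded away from
zero. These sets lie in a fixed interval, so their Green functions with pole
at infinity satisfy $g_{F_N}(z)\le\log(1+|z|)+A$, with $A$ independent of
$N$. By the maximum principle,
\begin{equation}\label{growth}
0\le u_N(z)\le1+g_{F_N}(z)\le\log(1+|z|)+A+1 .
\end{equation}

Take $M+1$ distinct points $t\in\fR_M$. The corresponding sets
$\{n:\|P_n(t)\|\le M\}$ have lower densities at least $1/M$. So two of them
intersect in a set of positive upper density. By Lemma \ref{large}, there are
a point $z_0$ and a sequence $N_k\to\infty$ with $\inf_k u_{N_k}(z_0)>0$. We
may assume that $u_{N_k}\to u$ in $L^1_{\rm loc}$, where $u$ is subharmonic.
Then $u$ obeys the outer bounds in (\ref{growth}), and $u(z_0)>0$.

We claim that the Borel set $\fR(\Phi_*)\cap\{u>0\}$ is polar. If not, there is
a probability measure $\nu'$ of finite energy with compact support in some
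$\fR_{M'}\cap\{u>0\}$. By Lemma \ref{small}, a subsequence of $u_{N_k}$ tends
to zero $\nu'$-almost everywhere. Since $\nu'$ does not charge polar sets,
$u=0$ holds $\nu'$-almost everywhere. This is a contradiction.

As $\fR(\Phi_*)$ is nonpolar, $u$ vanishes somewhere, so it is not constant.
By Lemma \ref{pot}(a), the set $\{u\le0\}$ is thin at infinity. It contains
$\fR(\Phi_*)$ up to a polar set, so $\fR(\Phi_*)$ is thin at infinity. Lemma
\ref{wiener} gives (\ref{series}).
\end{proof}

\section{Constructing an exceptional set containing a given thin set}
\label{sthin}

\begin{theorem}\label{thin}
Let $E\subset\R_+$ be thin at infinity. There is a sequence $\Phi_*$ with the
following property. For every $\delta>0$ there is a set $S\subset\mathbb N$ of
lower density at least $1-\delta$ such that
$\sup_{n\in S}\|P_n(t)\|<\infty$ for all $t\in E$. In particular,
$E\subset\fR(\Phi_*)$.
\end{theorem}

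The kicks will come from periodic Jacobi matrices on $\ell^2(\Z)$, that is,
from equations
\begin{equation}\label{jac}
a_ny_{n+1}+b_ny_n+a_{n-1}y_{n-1}=zy_n
\end{equation}
with periodic $a_n>0$ and $b_n\in\R$. Let $\Sigma$ be the spectrum, and let
$\nu_n$ be the spectral measure of the $n$-th basis vector. For $z\notin\R$,
let $y^\pm$ be a nonzero solution decaying at $\pm\infty$, and put
$m_n^\pm(z)=-a_{n-1}y^\pm_{n-1}/y^\pm_n$. We use the following standard facts
(see \cite[Chapter 5]{Si} and \cite[Chapters 2, 7, 8]{Te}).

\begin{itemize}
\item[(i)] (Bogatyrev, Peherstorfer, Totik.) If a finite union $F$ of compact
intervals lies in an open set $U\subset\R$, then $F\subset\Sigma\subset U$ for
some periodic Jacobi matrix.
\item[(ii)] The mean of $\nu_n$ over a period is the equilibrium measure
$\omega$ of $\Sigma$.
\item[(iii)] The imaginary parts of $m_n^-(z)$ and $-m_n^+(z)-z$ have the sign
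of $\im z$, and $\int(t-z)^{-1}d\nu_n(t)=(m_n^+(z)-m_n^-(z))^{-1}$.
\item[(iv)] (Periodic matrices are reflectionless.) The function $m_n$, equal
to $m_n^-$ in the upper half-plane and to $m_n^+$ in the lower one, extends
holomorphically across the interior of $\Sigma$. Its imaginary part is
positive on the whole resulting domain.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thin}]
Take $u_\mu$ from Lemma \ref{pot}(b). Let $u=u_\mu-A$, with $A$ so large that
the open set $U=\{t\in\R:u(t)<0\}$ contains $E\cup[-1,1]$. We have
$u(z)\le\log(1+|z|)-A$. The mean of $u$ over the circle $|z|=r$ is
\[
(1-m)\log r+\int\log^+\frac r{|w|}\,d\mu(w)-A=(1-o(1))\log r,
\qquad r\to\infty .
\]
Exhaust $U$ by open sets $V_1\subset V_2\subset\cdots$, where
$V_1\supset[-1,1]$ and each $V_k$ is a finite union of bounded intervals with
closure in $U$. Fix $k$, and use (i) to choose a periodic Jacobi matrix with
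$\overline{V_k}\subset\Sigma\subset U$. All the estimates below are uniform
in $k$.

Since $g_\Sigma(0)=0$, the mean of the Green function $g_\Sigma$ over $|z|=r$
equals $I(r)=\int\log^+(r/|t|)\,d\omega(t)$. By the maximum principle,
$u\le g_\Sigma\le g_{[-1,1]}$. So $I(1)\le1$, and
\[
(1-o(1))\log r\le I(r)\le1+\omega([-r,r])\log r .
\]
Thus $\omega(\{|t|>r\})\le\epsilon(r)$, where $\epsilon(r)\to0$ and
$\epsilon(r)$ does not depend on $k$.

Write $m_n(-i)=\sigma_n+i\lambda_n$. By (iii),
\[
1\le\lambda_n\le\Big(\int\frac{d\nu_n(t)}{1+t^2}\Big)^{-1}
\le\frac{1+r^2}{\nu_n([-r,r])}.
\]
By (ii), the proportion of $n$ with $\lambda_n>2(1+r^2)$ is therefore at most
$2\epsilon(r)$. Choose $R_j\uparrow\infty$, independent of $k$, such that the
proportion of $n$ with $\lambda_n>R_j$ is at most $2^{-j}$. The function
$f(x)=\sum_{j\ge1}\min\{1,(x-R_j)^+\}$ is continuous, nondecreasing and
unbounded. The mean $\bar f$ of $f(\lambda_n)$ over a period is at most $1$.
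The partial sums of $f(\lambda_n)-\bar f$ are periodic. Starting the numbering
just after a place where they are maximal, we get
\begin{equation}\label{mean}
\sum_{n=0}^{N-1}f(\lambda_n)\le N\qquad\text{for all }N\ge1 .
\end{equation}

In terms of $X_n=(-a_{n-1}y_{n-1},\,y_n)^T$, equation (\ref{jac}) reads
\[
X_{n+1}=\Psi_{n+1}H(z)X_n,\qquad
\Psi_{n+1}=\begin{pmatrix}0&-a_n\\1/a_n&-b_n/a_n\end{pmatrix}\in SL(2,\R).
\]
So the M\"obius map $\Psi_{n+1}H(z)$ sends $m_n(z)$ to $m_{n+1}(z)$. Define
\[
\Phi_n=H(-\sigma_n)\Psi_nH(\sigma_{n-1}).
\]
Then, for $t\in V_k$, the map $P_n(t)$ sends $m_0(t)-\sigma_0$ to
$m_n(t)-\sigma_n$.

For $l\le k$ and $t\in V_l$, let $d_l(t)$ be the hyperbolic distance (curvature
$-1$) from $t$ to $-i$ in the domain $(\C\setminus\R)\cup V_l$. By (iv) and
the Schwarz--Pick lemma, the point $m_n(t)-\sigma_n$ lies within $d_l(t)$ of
$i\lambda_n$ in the upper half-plane. Hence it lies within
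$d_l(t)+\log\lambda_n$ of $i$. A matrix $P\in SL(2,\R)$ is an isometry that
moves $i$ by the distance $2\log\|P\|$. Consequently,
\begin{equation}\label{norm}
\|P_n(t)\|^2\le\lambda_0\lambda_ne^{2d_l(t)},\qquad t\in V_l .
\end{equation}

Now let $k\to\infty$. For fixed $n$, the numbers $\lambda_n$ stay bounded by
(\ref{mean}). The matrices $\Phi_n=P_n(0)P_{n-1}(0)^{-1}$ stay bounded by
(\ref{norm}). Along a diagonal subsequence all of them converge. The limits
satisfy (\ref{mean}), and they satisfy (\ref{norm}) for every $l$. It remains
to take $S=\{n:f(\lambda_n)\le1/\delta\}$.
\end{proof}

\section{Constructing bounded products on intervals of critical length}
\label{sint}

\begin{theorem}\label{int}
Suppose that the numbers $\varepsilon_n\in[0,1]$ satisfy {\rm(\ref{series})}.
Then there are $c_k\in[-1,1]$ and $n_0$ such that, for the kicks
$\Phi_k=\begin{pmatrix}1&0\\c_k&1\end{pmatrix}$,
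\[
\fB(\Phi_*)\supset\bigcup_{n\ge n_0}[n,n+\varepsilon_n].
\]
\end{theorem}

The proof occupies the next section. Its plan is as follows.

We define $c_k$ for all $k\in\Z$ and make all solutions of (\ref{diff})
bounded. Each interval $[n,n+\varepsilon_n]$ receives an arithmetic
progression of sites, with difference of order $\log(1/\varepsilon_n)/\log n$.
Condition (\ref{series}) allows these progressions to be disjoint. On the
$n$-th progression, $c_k$ is close to a value that is resonant at $t=n$. For
$t$ near $n$, all the other sites are nonresonant and can be eliminated.

What remains is a three-term equation on the progression. We use the $c_k$ at
its odd places to equalize the couplings between the even places, and the
$c_k$ at the even places to tune the diagonal. After a rescaling, the equation
on the even places is a small analytic perturbation of
$g_{j+1}+g_{j-1}=\zeta g_j$, with two free real parameters for each $j$. These
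parameters suffice to solve the associated Riccati equation exactly for all
$\zeta\in[-1,1]$ at once. The choices made for different $n$ affect one
another, so we make them simultaneously, by the Schauder--Tychonoff theorem.

\section{Proof of Theorem \ref{int}}

We need two auxiliary results. The first describes the elimination of
nonresonant sites. Let $D[a,b]$ be the determinant of the tridiagonal matrix
with diagonal $W_a,\dots,W_b$ and with $-1$ next to the diagonal. An empty
determinant equals $1$.

\begin{lemma}\label{elim}
Suppose that $x\ge1$ and $x+1\le|W_k|\le y-1$ for $0<k<N$. Then adding one
such index at either end of $[a,b]\subset[1,N-1]$ multiplies $|D[a,b]|$ by a
factor in $[x,y]$. If $p_{k+1}+p_{k-1}=W_kp_k$ for $0<k<N$, then for these $k$
\[
p_k=\frac{D[k+1,N-1]\,p_0+D[1,k-1]\,p_N}{D[1,N-1]},\qquad |p_k|\le|p_0|+|p_N|.
\]
\end{lemma}

\begin{proof}
Successive ratios of the determinants obey $r_k=W_k-1/r_{k-1}$, which gives
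the first claim by induction. The rest follows from Cramer's rule.
\end{proof}

The second result solves the linearized Riccati equation. Let $\mathcal W$ be
the Banach algebra of Laurent series $w=\sum_\nu\hat w(\nu)\lambda^\nu$ with
real coefficients and finite norm $\|w\|=\sum_\nu|\hat w(\nu)|2^{|\nu|}$.

\begin{lemma}\label{lin}
Let $h_j\in\mathcal W$ and $\|h_j\|\le C$ for $j\in\Z$. Then there are
$w_j\in\mathcal W$ and $a_j,b_j\in\R$, with $\|w_j\|,|a_j|,|b_j|\le2C$, such
that
\begin{equation}\label{linear}
\lambda w_j-\lambda^{-1}w_{j-1}+\lambda^{-1}a_{j-1}+b_j=h_j .
\end{equation}
For fixed $C$, this solution depends continuously on $\{h_j\}$ in the topology
of coefficientwise convergence.
\end{lemma}

\begin{proof}
Put
\[
\hat w_j(\nu)=\begin{cases}
\displaystyle\phantom{-}\sum_{r\ge0}\hat h_{j-r}(\nu+1+2r),&\nu\ge0,\\[3ex]
\displaystyle-\sum_{r\ge0}\hat h_{j+1+r}(\nu-1-2r),&\nu<0 .
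\end{cases}
\]
Each of the two halves of $w_j$ has norm at most $C\sum_r2^{-1-2r}=2C/3$. The
coefficients of $\lambda^\nu$ on the two sides of (\ref{linear}) agree for
$\nu\ne0,-1$. The two remaining equations hold if
\[
b_j=\hat h_j(0)-\hat w_j(-1)+\hat w_{j-1}(1),\qquad
a_{j-1}=\hat h_j(-1)-\hat w_j(-2)+\hat w_{j-1}(0).
\]
This gives $|b_j|\le5C/3$ and $|a_{j-1}|\le4C/3$. The series in $r$ converge
uniformly in the data, which proves continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
Throughout, $n\ge n_0$, where $n_0$ is sufficiently large. All implied
constants are absolute.

\medskip\noindent{\bf Step 1. The progressions.}
Replacing $\varepsilon_n$ by $\max\{\varepsilon_n,e^{-n^2}\}$, we may assume
that $\varepsilon_n>0$. Let $N_n$ be the largest power of $2$ with
\begin{equation}\label{length}
\varepsilon_n\le n^{-9N_n}.
\end{equation}
By (\ref{series}), we may assume that $N_n\ge2$ and
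$\sum_{n\ge n_0}1/N_n<1$. Choose pairwise disjoint residue classes
$\mathcal A_n\subset\Z$ modulo $N_n$, in order of nondecreasing modulus. This
is possible because the classes chosen before $\mathcal A_n$ form a union of
classes modulo $N_n$ of density less than $1$.

\medskip\noindent{\bf Step 2. A change of variable.}
Put $c_k=1$ if $8\nmid k$, and write $c_{8k}=\gamma_k$, $p_k=q_{8k}$. Let
$U_r(t)$ be the determinant $D[1,r]$ with all diagonal entries $t+2$. It is a
monic polynomial of degree $r$. For $t>0$, Lemma \ref{elim} gives
$q_{8k\pm1}=(U_6p_k+p_{k\pm1})/U_7$. So (\ref{diff}) implies
\begin{equation}\label{p}
p_{k+1}+p_{k-1}=W_kp_k,\qquad W_k=tU_7(t)\,(\gamma_k-\beta(t)),
\end{equation}
where $\beta=\frac2t(U_6/U_7-1)$. The rational function
$\beta(t)=-2/t+O(t^{-2})$ is conformal near infinity, and
$\beta'(t)\sim2/t^2$. In the variable $s=\beta(t)$ we have
\[
W_k(s)=\kappa(s)(\gamma_k-s),\qquad \kappa(s)=(2/s)^8(1+O(s)),
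\]
with $\kappa$ meromorphic near $0$ and real on the real axis.

Let $s_n=\beta(n)$, $\kappa_n=\kappa(s_n)$ and
$\Delta_n=\{s\in\C:|s-s_n|\le n^{-2}/2\}$. On $\Delta_n$ we have
$|\kappa|=(1+o(1))n^8$ and $\kappa'=O(n^9)$. Call a real sequence
$\gamma=\{\gamma_k\}$ {\it admissible} if $\gamma_k\in\Delta_n$ for
$k\in\mathcal A_n$, and $\gamma_k=0$ for $k$ outside all the progressions.
Since $s_{n+1}-s_n\sim2n^{-2}$, an admissible sequence satisfies
$n^{-2}/2\le|\gamma_k-s|\le1/2$ for $s\in\Delta_n$ and
$k\notin\mathcal A_n$. Therefore
\begin{equation}\label{nonres}
n^5+1\le|W_k(s)|\le n^8-1,\qquad s\in\Delta_n,\quad k\notin\mathcal A_n .
\end{equation}

\medskip\noindent{\bf Step 3. Reduction to one progression.}
Fix $n$ and an admissible $\gamma$. Write
\[
N=N_n,\qquad \mathcal A_n=\{k_l=k_0+lN:l\in\Z\},\qquad
\Lambda=n^{N-1}\ge n,\qquad \rho=\Lambda^{-9}.
\]
For $s\in\Delta_n$, Lemma \ref{elim} and (\ref{nonres}) turn (\ref{p}) into
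the following equation for $f_l=p_{k_l}$:
\begin{equation}\label{f}
\alpha_lf_{l+1}+\alpha_{l-1}f_{l-1}=d_lf_l,\qquad d_l=W_{k_l}-\sigma_l .
\end{equation}
Here
\begin{gather*}
\alpha_l=1/D[k_l+1,k_{l+1}-1],\\
\sigma_l=\alpha_lD[k_l+2,k_{l+1}-1]+\alpha_{l-1}D[k_{l-1}+1,k_l-2].
\end{gather*}
These functions are holomorphic on $\Delta_n$ and real for real $s$. Each
depends continuously on finitely many $\gamma_k$, and
\begin{equation}\label{alpha}
\Lambda^{-8}\le|\alpha_l|\le\Lambda^{-5},\qquad|\sigma_l|\le2n^{-5}.
\end{equation}
Put $s=s_n-\rho\zeta/\kappa_n$, where $|\zeta|\le8$. Then
$s-s_n=O(\rho n^{-8})$. By Cauchy's estimate on $\Delta_n$, the functions
$\alpha_l$ and $\sigma_l$ differ from their values at $s_n$ by
$O(\rho n^{-6})$. Also,
\[
W_{k_l}(s)-W_{k_l}(s_n)=\rho\zeta+(\kappa(s)-\kappa_n)(\gamma_{k_l}-s)
=\rho\zeta+O(\rho/n).
\]
Writing $\theta_l=\alpha_l(s_n)$, we thus have
\begin{equation}\label{var}
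\alpha_l(s)=\theta_l+O(\rho/n),\qquad d_l(s)=d_l(s_n)+\rho\zeta+O(\rho/n).
\end{equation}

\medskip\noindent{\bf Step 4. Equalizing the couplings.}
Let $\eta=1/20$, and let $a_j,b_j\in[-\eta,\eta]$, $j\in\Z$, be parameters. We
would like $d_l(s_n)$ to take the value $\tau_l$, where
\[
\tau_{2j+1}=\frac{\theta_{2j}\theta_{2j+1}}{\rho\sqrt{1+a_j}},\qquad
\tau_{2j}=\frac{\theta_{2j}^2}{\tau_{2j+1}}
+\frac{\theta_{2j-1}^2}{\tau_{2j-1}}-\rho b_j .
\]
By (\ref{alpha}) and the choice of $\rho$,
\begin{equation}\label{tau}
\tau_l=O(\Lambda^{-1}),\qquad
\frac{|\theta_{2j}|+|\theta_{2j+1}|}{|\tau_{2j+1}|}=O(\Lambda^{-1}),\qquad
\frac{\rho}{|\theta_l|}\le\Lambda^{-1}.
\end{equation}
Set $\tilde d_l(s)=\tau_l+d_l(s)-d_l(s_n)$, and define
\[
A_j=\frac{\alpha_{2j}\alpha_{2j+1}}{\rho\,\tilde d_{2j+1}},\qquad
B_j=\frac1\rho\Big(\tilde d_{2j}-\frac{\alpha_{2j}^2}{\tilde d_{2j+1}}
-\frac{\alpha_{2j-1}^2}{\tilde d_{2j-1}}\Big).
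\]
If $d_l(s_n)=\tau_l$ for all $l$, then eliminating the odd places in
(\ref{f}) shows that $g_j=f_{2j}$ satisfies
\begin{equation}\label{g}
A_jg_{j+1}+A_{j-1}g_{j-1}=B_jg_j .
\end{equation}

The next estimates hold for every admissible $\gamma$, whether or not
$d_l(s_n)=\tau_l$. By (\ref{var}) and (\ref{tau}), the ratios
$\alpha_l/\theta_l$ and $\tilde d_{2j+1}/\tau_{2j+1}$ are $1+O(1/n)$. Moreover,
for $l\in\{2j,2j+1\}$,
\[
\frac{\alpha_l^2}{\tilde d_{2j+1}}-\frac{\theta_l^2}{\tau_{2j+1}}
=O\Big(\frac{|\theta_l|}{|\tau_{2j+1}|}\,\rho
+\frac{\theta_l^2}{\tau_{2j+1}^2}\,\rho\Big)=O(\rho/n).
\]
Consequently,
\[
A_j^2=1+a_j+\varphi_j(\zeta),\qquad B_j=\zeta-b_j+\psi_j(\zeta),
\]
where $\varphi_j$ and $\psi_j$ are holomorphic and $O(1/n)$ for
$|\zeta|\le8$, and are real for real $\zeta$. Substitute
$\zeta=\lambda+\lambda^{-1}$, which has norm $4$ in $\mathcal W$. The Taylor
series then define elements $\varphi_j,\psi_j\in\mathcal W$ of norm $O(1/n)$.

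\medskip\noindent{\bf Step 5. The fixed point.}
We look for a solution of the Riccati equation
\begin{equation}\label{ric}
m_j+\frac{A_{j-1}^2}{m_{j-1}}=B_j
\end{equation}
in the form $m_j=\lambda(1+w_j)$, with $w_j\in\mathcal W$ and
$\|w_j\|\le\eta$. Direct substitution shows that (\ref{ric}) is equivalent to
(\ref{linear}) with
\begin{equation}\label{h}
h_j=\psi_j-\frac{\varphi_{j-1}-w_{j-1}(a_{j-1}-w_{j-1})}{\lambda(1+w_{j-1})}.
\end{equation}
For all $w_j,a_j,b_j$ of size at most $\eta$,
\[
\|h_j\|\le O(1/n)+\frac{4\eta^2}{1-\eta}\le\frac\eta2 .
\]

Let $\mathcal K$ be the set whose points consist of an admissible $\gamma$
together with, for each $n\ge n_0$, a family $(w_j,a_j,b_j)_{j\in\Z}$ with
$\|w_j\|,|a_j|,|b_j|\le\eta$. We identify each $w_j$ with its sequence of
coefficients. Then $\mathcal K$ is a nonempty compact convex subset of a
countable product of lines.

Define a map on $\mathcal K$ as follows. For each $n$, the new family is the
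solution given by Lemma \ref{lin} for the right side (\ref{h}). For
$k_l\in\mathcal A_n$, the new value of $\gamma_{k_l}$ is
\[
s_n+\frac{\tau_l+\sigma_l(s_n)}{\kappa_n}=s_n+O(n^{-9}).
\]
The remaining $\gamma_k$ stay zero. By the bounds above, this map sends
$\mathcal K$ into itself.

The map is continuous. Indeed, each of $\tau_l$, $\sigma_l$, $\varphi_j$,
$\psi_j$ depends continuously on finitely many coordinates. On a ball of
$\mathcal W$, coefficientwise convergence implies uniform convergence on the
unit circle. So each coefficient of $h_j$ is continuous on $\mathcal K$, and
Lemma \ref{lin} applies.

By the Schauder--Tychonoff theorem, the map has a fixed point. At this point,
for every $n\ge n_0$, we have $d_l(s_n)=\tau_l$ for all $l$, and (\ref{ric})
holds for all $j$. We use its sequence $\gamma$ to define the kicks.

\medskip\noindent{\bf Step 6. Boundedness.}
Let $t\in[n,n+\varepsilon_n]$. The corresponding $\zeta$ is real, and by
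(\ref{length}),
\[
|\zeta|=\kappa_n|\beta(t)-s_n|/\rho=O(n^6\varepsilon_n\Lambda^9)=O(n^{-3}).
\]
So $\zeta=\lambda+\lambda^{-1}$ with $|\lambda|=1$ and
$\im\lambda\ge\sqrt3/2$. At this $\lambda$ we have $1/2\le\im m_j\le2$, the
numbers $A_j,B_j$ are real, and $A_j\ne0$.

Define $g_0=1$ and $g_{j+1}=m_jg_j/A_j$ for $j\in\Z$. By (\ref{ric}), this
sequence solves (\ref{g}). The imaginary part of (\ref{ric}) shows that
$|g_j|^2\im m_j$ does not depend on $j$, so $g$ is bounded. Its complex
conjugate is a second, independent solution. Hence all solutions of (\ref{g})
are bounded.

Finally, let $q$ be any solution of (\ref{diff}), and let $p$ and $f$ be as
above. We have just shown that $\{f_{2j}\}$ is bounded. By (\ref{f}),
(\ref{var}) and (\ref{tau}), $|f_{2j+1}|\le|f_{2j}|+|f_{2j+2}|$. Two
applications of Lemma \ref{elim} show that $p$, and then $q$, is bounded.
Therefore $t\in\fB(\Phi_*)$.
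\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D.~H.~Armitage and S.~J.~Gardiner, {\it Classical Potential
Theory}, Springer, 2001.

\bibitem{DS} P.~Deift and B.~Simon, Almost periodic Schr\"odinger operators
III. The absolutely continuous spectrum in one dimension, {\it Comm. Math.
Phys.} 90 (1983), 389--411.

\bibitem{EG} P.~Erd\H os and J.~Gillis, Note on the transfinite diameter,
{\it J. London Math. Soc.} 12 (1937), 185--192.

\bibitem{H} L.~H\"ormander, {\it Notions of Convexity}, Birkh\"auser, 1994.

\bibitem{MY} J.~M\"uller and A.~Yavrian, On polynomial sequences with
restricted growth near infinity, {\it Bull. London Math. Soc.} 34 (2002),
189--199.

\bibitem{NS} F.~Nazarov and E.~Shulman, Growth of matrix products and mixing
properties of the horocycle flow, arXiv:1008.3077.

\bibitem{PR} L.~Polterovich and Z.~Rudnick, Kick stability in groups and
dynamical systems, {\it Nonlinearity} 14 (2001), 1331--1363;
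arXiv:math/0005031.

\bibitem{PoR} A.~Poltoratski and C.~Remling, Reflectionless Herglotz functions
and Jacobi matrices, {\it Comm. Math. Phys.} 288 (2009), 1007--1021.

\bibitem{SS} M.~Shamis and S.~Sodin, On the measure of the absolutely
continuous spectrum for Jacobi matrices, arXiv:1007.5033.

\bibitem{Si} B.~Simon, {\it Szeg\H o's Theorem and Its Descendants}, Princeton
University Press, 2011.

\bibitem{Te} G.~Teschl, {\it Jacobi Operators and Completely Integrable
Nonlinear Lattices}, American Mathematical Society, 2000.

\end{thebibliography}

\end{document}
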